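\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=3cm]{geometry}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}_c}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
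\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Complemented Spaces of Multipliers and Amenability of Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally compact group $G$ is amenable if and only if the Herz--Schur multipliers form a complemented subspace of the Banach space of all Schur multipliers on $\mathcal B(\LL^2(G))$. This answers a question raised by Spronk in 2004. The same holds on the Schatten class $S^p$ for every $p\neq2$. We also prove that the completely bounded Fourier multipliers are complemented in the space of weak* continuous completely bounded maps on $\VN(G)$ if and only if $G$ is inner amenable. For unimodular groups and $1<p<\infty$, $p\neq 2$, complementation on $\LL^p(\VN(G))$ forces the stronger condition QSIN. The projections are only assumed to be linear and bounded. The three results follow from one criterion for the existence of an invariant state on a $\mathrm C^*$-algebra.
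\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $G$ be a locally compact group. A function $\Phi$ on $G\times G$ acts on integral operators on $\LL^2(G)$ by multiplying their kernels. It is a Schur multiplier if this action is bounded for the operator norm, and a Herz--Schur multiplier if moreover $\Phi(s,t)=\varphi(st^{-1})$. By \cite{BoF84} and \cite{Spr04}, Herz--Schur multipliers are the same as completely bounded Fourier multipliers on the group von Neumann algebra $\VN(G)$. So one Banach space sits inside two larger ones: the space $\MM^\infty_G$ of Schur multipliers, and the space $\CB_{\mathrm w^*}(\VN(G))$ of weak* continuous completely bounded maps. In both cases we determine when it is complemented.

If $G$ is amenable, averaging with an invariant mean projects $\MM^\infty_G$ onto the Herz--Schur multipliers \cite{SpT02}, \cite[Corollary 5.4]{Spr04}. Spronk asked whether this complementation characterizes amenability \cite[p.~184]{Spr04}. The first progress is due to Arhancet and Kriegler \cite[Section 5.2]{ArK22}. They obtain amenability when the projection preserves complete positivity, $\VN(G)$ is injective, and $G$ is second-countable and unimodular. Positivity allows them to show that every completely bounded multiplier lies in the Fourier--Stieltjes algebra. They conclude with a theorem due to Bo\.zejko \cite{Boz85} for discrete groups and unpublished in general.

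This argument says nothing about a projection which is merely bounded, and such projections can exist when the natural one does not. For example, the Hankel matrices are complemented in the trace class although averaging along antidiagonals is unbounded there \cite[Chapter 6]{Pel03}. Our main result answers Spronk's question with no assumption on the group or on the projection. Here $\MM^p_G$ and $\MM^{p,\cb}_G$ are the spaces of bounded and completely bounded Schur multipliers on the Schatten class $S^p(\LL^2(G))$, and the superscript HS marks the Herz--Schur multipliers. Spronk's question is the case $p=\infty$.

\begin{thm}\label{thm-A}
Let $G$ be a locally compact group and let $1\leq p\leq\infty$ with $p\neq2$. The following are equivalent.
\begin{enumerate}
\item $G$ is amenable.
\item $\MM^{p,\HS}_G$ is complemented in the Banach space $\MM^{p}_G$.
\item $\MM^{p,\cb,\HS}_G$ is complemented in the Banach space $\MM^{p,\cb}_G$.
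\end{enumerate}
\end{thm}

Projections onto the space $\MM^{p,\cb}(G)$ of completely bounded Fourier multipliers on $\LL^p(\VN(G))$ are a main subject of \cite{ArK23} and \cite{ArK22}. The group $G$ is \emph{inner amenable} if $\LL^\infty(G)$ has a conjugation-invariant state. For second-countable unimodular inner amenable groups, a contractive projection at $p=\infty$ is constructed in \cite[Section 4.9]{ArK22}. The obstructions found there, for instance for $\mathrm{SL}_2(\mathbb R)$, again concern projections which preserve complete positivity. We show that inner amenability is necessary for any bounded projection.

\begin{thm}\label{thm-B}
Let $G$ be a locally compact group. The following are equivalent.
\begin{enumerate}
\item $G$ is inner amenable.
\item $\MM^{\infty,\cb}(G)$ is complemented in the Banach space $\CB_{\mathrm w^*}(\VN(G))$.
\item There is a contractive projection from $\CB_{\mathrm w^*}(\VN(G))$ onto $\MM^{\infty,\cb}(G)$ which preserves complete positivity.
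\end{enumerate}
\end{thm}

For $1<p<\infty$, Fourier and Herz--Schur multipliers need not agree \cite{GPPW26}, and a third class of groups appears. A unimodular group is \emph{QSIN} (see \cite{LoR84}) if there is a net $(f_i)$ of probability densities on $G$ such that
\begin{equation}\label{QSIN}
\int_Of_i\to1\quad\text{and}\quad\norm{f_i(g^{-1}\cdot g)-f_i}_1\to0
\end{equation}
for every open neighbourhood $O$ of the identity $e$ and every $g\in G$. Such a group is inner amenable.

\begin{thm}\label{thm-C}
Let $G$ be a unimodular locally compact group and let $1<p<\infty$ with $p\neq2$. If $\MM^{p,\cb}(G)$ is complemented in the Banach space $\CB(\LL^p(\VN(G)))$, then $G$ is QSIN.
\end{thm}

We do not prove the converse of Theorem \ref{thm-C}. Together with \cite{ArK22}, it does settle the problem for connected unimodular Lie groups. It also shows that complementation does not interpolate: for $\mathbb T^2\rtimes\mathrm{SL}_2(\mathbb Z)$ it holds exactly when $p\in\{1,2,\infty\}$. See Corollary \ref{cor-examples}.

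Several ingredients have a history. Splitting a kernel into a part with small rows and a part with small columns is the idea behind Littlewood functions \cite{Boz85,BoF91}. Pisier used such splittings to study completely bounded projections onto von Neumann algebras \cite{Pis95}. We need a splitting which is small in two variables on each side. To obtain it we average over conjugates, as in Powers' method (see \cite{BKKO17}), and use stationary states in the sense of Hartman and Kalantar \cite{HaK23}. The constructions of projections in Theorems \ref{thm-A} and \ref{thm-B} are those of \cite{Spr04} and \cite{ArK22}. Our contribution is the necessity of the conditions on $G$.

\subsection{Structure of the paper}

Section \ref{Sec-criterion} contains no harmonic analysis. It proves Theorem \ref{thm-criterion}, a criterion for an action on a $\mathrm C^*$-algebra to have an invariant state. In Section \ref{Sec-projections} we show that a bounded projection provides the data of this criterion, and we deduce Theorems \ref{thm-A} and \ref{thm-B}. The method is outlined in Section \ref{Sec-overview}. Theorem \ref{thm-C} is proved in Section \ref{Sec-Lp}, and Section \ref{Sec-final} gives examples.

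\section{A criterion for the existence of invariant states}\label{Sec-criterion}

\subsection{Preliminaries}

In this section $\Gamma$ is a group without topology, and $\alpha$ is an action of $\Gamma$ by $*$-automorphisms on a unital $\mathrm C^*$-algebra $A$. Inner products are linear in the first variable. A \emph{subpartition} in $A$ is a finite family $(k_z)$ of positive elements with $\sum_zk_z\leq1$.

\paragraph{Standard form}
Represent $A^{**}$ in standard form on a Hilbert space $H$ \cite{Haa75}. Each state $\phi$ of $A$ is the vector state of a unique vector $\xi_\phi$ of the positive cone, and the Powers--St\o rmer inequality $\norm{\xi_\phi-\xi_\psi}^2\leq\norm{\phi-\psi}$ holds. There is a unitary representation $\pi$ of $\Gamma$ on $H$ with
\begin{equation}\label{standard}
\pi(g)k\pi(g)^*=\alpha_g(k),\qquad\pi(g)\xi_\phi=\xi_{\phi\circ\alpha_g^{-1}}.
\end{equation}
When $k$ runs over the positive contractions of $A$, the element $2k-1$ runs over the selfadjoint contractions. So any two states satisfy
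\begin{equation}\label{overlap}
\inf_{0\leq k\leq1}\big(\phi(k)+\psi(1-k)\big)=1-\tfrac12\norm{\phi-\psi}\leq\la\xi_\psi,\xi_\phi\ra.
\end{equation}

\paragraph{Minimax theorem}
Let $K$ be a compact convex set and $Y$ a convex set. If $F\colon K\times Y\to\mathbb R$ is affine and continuous in the first variable and convex in the second, then $\inf_Y\max_KF=\max_K\inf_YF$, by \cite{Fan53}.

\subsection{A mixing estimate for unitary representations}

The position of the indices in the next lemma matters. If $\xi$ were indexed by $y$ and $\eta$ by $x$, the sum could always be made equal to $1$.

\begin{lemma}\label{lem-mixing}
Let $\pi$ be a unitary representation of $\Gamma$ and let $\delta>0$. Let $\nu$ be a finitely supported probability measure on $\Gamma$ such that $Y=\sum_x\nu(x)\pi(x)\ot\overline{\pi(x)}$ satisfies $\norm Y<\delta^2$. For every finite set $D\subset\Gamma$ there is a finitely supported probability measure $\mu$ on $\Gamma$ such that
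\begin{equation}\label{mixing}
\Big|\sum_{x,y}\nu(x)\mu(y)\big\la\pi(xdy)\xi_x,\eta_y\big\ra\Big|\leq\delta
\end{equation}
for all $d\in D$ and all families $(\xi_x)$ and $(\eta_y)$ of unit vectors.
\end{lemma}

\begin{proof}
Put $F=\supp\nu$. Let $\Gamma_0$ be the subgroup generated by $F\cup D$, and let $\sigma$ be the uniform measure on a finite symmetric generating set of $\Gamma_0$. On the $\mathrm C^*$-algebra $B$ generated by $\pi(\Gamma_0)$, define
\[
\Theta(X)=\sum_s\sigma(s)\pi(s)^*X\pi(s),\qquad\Theta_n=\frac1n\sum_{l=1}^n\Theta^l.
\]
Then $\Theta_n$ is the average of the conjugates with respect to $\mu_n=\frac1n\sum_{l=1}^n\sigma^{*l}$. It commutes with $\Theta$, and $\norm{\Theta^l\Theta_n-\Theta_n}_{\cb}\leq2l/n$. We let these maps act entrywise on the algebra $\mathrm M_F(B)$ of matrices indexed by $F$.

Fix $d\in D$ and consider the positive matrix $Z\in\mathrm M_F(B)$ with entries
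\[
Z_{x'x}=\sqrt{\nu(x')\nu(x)}\,\pi(x'd)^*\pi(xd).
\]
For $\mu=\mu_n$, the square of the left side of \eqref{mixing} is at most
\[
\sum_y\mu_n(y)\Big\Vert\sum_x\nu(x)\pi(xd)\pi(y)\xi_x\Big\Vert^2=\la\Theta_n(Z)\xi,\xi\ra,
\]
where $\xi$ is the unit vector $(\sqrt{\nu(x)}\xi_x)_{x\in F}$. Since $D$ is finite, it suffices to prove that $L=\limsup_n\norm{\Theta_n(Z)}$ is at most $\norm Y$.

Choose states $\omega_n$ on $\mathrm M_F(B)$ with $\omega_n(\Theta_n(Z))=\norm{\Theta_n(Z)}$, and a free ultrafilter along which these numbers tend to $L$. The weak* limit $\omega$ of $\omega_n\circ\Theta_n$ satisfies $\omega\circ\Theta=\omega$ and $\omega(Z)=L$. Its GNS construction gives a representation $\rho$ of $B$ and vectors $(\zeta_x)_{x\in F}$ such that
\[
\omega([X_{x'x}])=\sum_{x',x}\la\rho(X_{x'x})\zeta_x,\zeta_{x'}\ra,
\]
and such that the sets $\rho(B)\zeta_x$ span a dense subspace. Each positive functional $\phi_x=\la\rho(\cdot)\zeta_x,\zeta_x\ra$ satisfies $\phi_x\circ\Theta=\phi_x$. For $X\in B$, let $E(X)$ be the weak* limit of $\rho(\Theta_n(X))$ along the ultrafilter. This defines a unital positive map $E\colon B\to\rho(B)''$.

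We claim that $E$ takes values in the center of $\rho(B)''$. Put $X_n=\Theta_n(X)$. Expanding the squares and using $\phi_x\circ\Theta^l=\phi_x$, we get
\[
\sum_s\sigma^{*l}(s)\big\Vert\rho\big(\pi(s)^*X_n\pi(s)-X_n\big)\zeta_x\big\Vert^2
=2\re\phi_x\big(X_n^*(X_n-\Theta^l(X_n))\big)\leq\frac{4l}n\norm X^2.
\]
Every $s\in\Gamma_0$ lies in the support of some $\sigma^{*l}$. With $v_s=\rho(\pi(s))$, we deduce that $E(X)v_s\zeta_x=v_sE(X)\zeta_x$ for all $s\in\Gamma_0$. Hence
\[
E(X)v_sv_t\zeta_x=v_sv_tE(X)\zeta_x=v_sE(X)v_t\zeta_x,\qquad s,t\in\Gamma_0.
\]
By density $E(X)$ commutes with every $v_s$, which proves the claim.

Now $L=\omega(\Theta_n(Z))$ for every $n$, so $L\leq\norm{[E(Z_{x'x})]}$. The norm of a matrix over a commutative $\mathrm C^*$-algebra is attained at a character $\chi$. Then $f=\chi\circ E$ is a state of $B$. Bounding the operator norm by the Hilbert--Schmidt norm, we obtain
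\[
L^2\leq\sum_{x',x}|f(Z_{x'x})|^2=(f\ot\bar f)(Y_d^*Y_d)\leq\norm Y^2,\qquad\text{where }Y_d=Y\big(\pi(d)\ot\overline{\pi(d)}\big).
\]
The last inequality holds because $f\ot\bar f$ is a state of $B\ot_{\min}\bar B$.
\end{proof}

We claim no novelty for the centrality step. Related arguments appear in the study of noncommutative Poisson boundaries \cite{DaP22} and of stationary states for inner actions \cite{BeA26}.

\subsection{Splitting the unit}

For a function of independent random variables $x_1,\dots,x_4$, we write $\E_i$ for integration in $x_i$ alone and $\E$ for the full expectation.

\begin{prop}\label{prop-splitting}
Suppose that $A$ has no $\alpha$-invariant state, and let $\epsi>0$. There are independent random elements $x_1,x_2,x_3,x_4$ of $\Gamma$, each taking finitely many values, and an $A$-valued function $h=h(x_1,x_2,x_3,x_4)$ with $0\leq h\leq1$, with the following property. If $g=x_1x_2x_3x_4$ and $h'=\alpha_g^{-1}(1-h)$, then
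\begin{equation}\label{splitting}
\E\norm{\E_ih}\leq\epsi\quad(i=1,2),\qquad\E\norm{\E_jh'}\leq\epsi\quad(j=3,4).
\end{equation}
\end{prop}

\begin{proof}
Let $\delta>0$, to be fixed at the end, and let $\pi$ be as in \eqref{standard}. If $\pi\ot\bar\pi$ had almost invariant unit vectors $\zeta$, the states $k\mapsto\la(k\ot1)\zeta,\zeta\ra$ would cluster at an invariant state. So, by uniform convexity, the average of $\pi\ot\bar\pi$ over some finite set containing $e$ has norm $<1$. A convolution power of the uniform measure on this set is a measure $\nu$ as in Lemma \ref{lem-mixing}.

Give $x_1$ and $x_2$ the law $\nu$. Give $x_3$ the law $\mu_3$ provided by the lemma for $D=\{e\}\cup\supp\nu$. Give $x_4$ the law provided by the lemma for $D\cdot\supp\mu_3$. For any $A$-valued function $k$ of these variables, write $k'=\alpha_g^{-1}(1-k)$.

Fix $i\in\{1,2\}$ and $j\in\{3,4\}$. Consider the pairs $(\phi,\psi)$ of state-valued functions such that $\phi$ does not depend on $x_i$ and $\psi$ does not depend on $x_j$. They form a weak* compact convex set. For a function $k$ with $0\leq k\leq1$ we have
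\[
\E\norm{\E_ik}+\E\norm{\E_jk'}=\max_{(\phi,\psi)}\E\big(\phi(k)+\psi(k')\big).
\]
For a fixed pair $(\phi,\psi)$, formulas \eqref{standard} and \eqref{overlap} give
\[
\inf_k\E\big(\phi(k)+\psi(k')\big)\leq\E\la\pi(g)\xi_\psi,\xi_\phi\ra.
\]
Freeze the two variables other than $x_i$ and $x_j$. Then $g=c\,x_i\,d\,x_j\,c'$ with constants $c,d,c'$, and $d$ belongs to the finite set used to choose the law of $x_j$. The vector $\pi(c')\xi_\psi$ depends only on $x_i$, and $\pi(c)^*\xi_\phi$ depends only on $x_j$. By \eqref{mixing}, the last expectation is at most $\delta$. The minimax theorem now gives a function $h_{ij}$ with $0\leq h_{ij}\leq1$ and
\[
\E\norm{\E_ih_{ij}}+\E\norm{\E_jh_{ij}'}\leq2\delta.
\]

It remains to combine these four functions. For positive contractions $k_1,k_2$ and $\beta\geq1$, put $k_1\vee_\beta k_2=1-(1+\beta k_1+\beta k_2)^{-1}$. This is a positive contraction, and
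\[
k_1\vee_\beta k_2\leq\beta(k_1+k_2),\qquad 1-k_1\vee_\beta k_2\leq(1+\beta k_l)^{-1}\leq1-k_l+\beta^{-1}\quad(l=1,2).
\]
Define $h_i=h_{i3}\vee_\beta h_{i4}$, and define $h$ by $1-h=(1-h_1)\vee_{\beta_0}(1-h_2)$. Then $\E\norm{\E_ih_i}\leq4\beta\delta$ and $\E\norm{\E_jh_i'}\leq2\delta+\beta^{-1}$. Consequently
\[
\E\norm{\E_ih}\leq4\beta\delta+\beta_0^{-1},\qquad\E\norm{\E_jh'}\leq2\beta_0(2\delta+\beta^{-1}).
\]
Choose $\beta_0$ large, then $\beta$ large, and finally $\delta$ small.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm-criterion}
Let $(m_{a,b})_{a,b\in\Gamma}$ be a bounded family in $A^*$ with $m_{a,b}(1)=1$, and put $m'_{a,b}=m_{a,b}\circ\alpha_{ab}$. Suppose that there is a sequence $\gamma_N\to0$ such that
\begin{equation}\label{grid}
\Big|\sum_{i,j=1}^Nm_{s_it_j,\,c}(k_{ij})\Big|\leq\gamma_NN^2
\quad\text{and}\quad
\Big|\sum_{i,j=1}^Nm'_{c,\,s_it_j}(k_{ij})\Big|\leq\gamma_NN^2
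\end{equation}
for all $N$, all $c,s_1,\dots,s_N,t_1,\dots,t_N\in\Gamma$ and all subpartitions $(k_{ij})$ in $A$. Then $A$ has an $\alpha$-invariant state.
\end{thm}

\begin{proof}
Suppose not. Fix $N$ and $\epsi>0$, and take $x_1,\dots,x_4$ and $h$ from Proposition \ref{prop-splitting}. Since $m_{a,b}(1)=1$, we have
\begin{equation}\label{unit}
1=\E\,m_{x_1x_2,\,x_3x_4}(h)+\E\,m'_{x_1x_2,\,x_3x_4}(h').
\end{equation}
Let $C=\sup\norm{m_{a,b}}$. We show that each term has modulus at most $\gamma_N+2CN^2\sqrt\epsi$. Choosing $N$ large and then $\epsi$ small gives a contradiction.

In the universal representation of $A$, write $m_{a,b}=\la\,\cdot\,\xi_{a,b},\eta_{a,b}\ra$ with vectors of norm at most $\sqrt C$. Let $s_1,\dots,s_N$ be copies of $x_1$ and $t_1,\dots,t_N$ copies of $x_2$, independent of each other and of $(x_3,x_4)$. For a cell $z=(i,j)$ put $h_z=h(s_i,t_j,x_3,x_4)$. Let $m_z,\xi_z,\eta_z$ be the functional and vectors with indices $(s_it_j,x_3x_4)$.

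Number the cells from $1$ to $N^2$, and set
\[
w_1=1,\qquad w_{z+1}=w_z(1-h_z)^{1/2},\qquad k_z=w_zh_zw_z^*=w_zw_z^*-w_{z+1}w_{z+1}^*.
\]
By telescoping, $(k_z)$ is a subpartition. For contractions $T_l$ we have $\norm{T_1\cdots T_n\xi-\xi}\leq\sum_l\norm{T_l\xi-\xi}$. Moreover $(1-\sqrt{1-t})^2\leq t$ on $[0,1]$. Therefore
\[
\norm{w_z^*\xi_z-\xi_z}\leq\sum_{z'\neq z}\la h_{z'}\xi_z,\xi_z\ra^{1/2}.
\]
Let $z'=(i',j')\neq z$. If $i'\neq i$, then $\xi_z$ does not depend on $s_{i'}$. Integrating first in this variable gives
\[
\E\la h_{z'}\xi_z,\xi_z\ra\leq C\,\E\norm{\E_1h}\leq C\epsi.
\]
If $j'\neq j$, we get the same bound by integrating first in $t_{j'}$. So $\E\norm{w_z^*\xi_z-\xi_z}\leq N^2\sqrt{C\epsi}$, and likewise for $\eta_z$. Since $m_z(k_z)=\la h_zw_z^*\xi_z,w_z^*\eta_z\ra$, it follows that
\[
\E|m_z(k_z)-m_z(h_z)|\leq2CN^2\sqrt\epsi.
\]
The first term of \eqref{unit} equals $N^{-2}\,\E\sum_zm_z(h_z)$, and $|\sum_zm_z(k_z)|\leq\gamma_NN^2$ by \eqref{grid}. This gives the announced bound. For the second term, repeat the argument with $m'$ and $h'$, taking copies of $x_3$ and $x_4$ and using the second inequality of \eqref{grid}.
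\end{proof}

\section{Bounded projections onto spaces of multipliers}\label{Sec-projections}

\subsection{Preliminaries}

Let $G$ be a locally compact group with a left Haar measure. Bounded measurable functions are identified when they agree locally almost everywhere. We write $\lambda$ for the left regular representation and put $\alpha_g(X)=\lambda_gX\lambda_g^*$. The facts recalled here can be found in \cite{ArK22,ArK23,Spr04}.

\paragraph{Noncommutative $\LL^p$-spaces}
For a semifinite von Neumann algebra $\mathcal X$ and a map $T$ on $\LL^p(\mathcal X)$, the completely bounded norm $\norm T_{\cb,p}$ is the supremum of the norms of $\Id\ot T$ on $\LL^p(\mathrm M_n\ot\mathcal X)$ \cite{Pis98}. For $p=2$ it is the usual norm. By interpolation, a map defined compatibly on $\mathcal X$ and on $\LL^2(\mathcal X)$ satisfies
\begin{equation}\label{interpolation}
\norm T_{\cb,p}\leq\norm T_{\cb,\infty}^{1-2/p}\,\norm T_{\cb,2}^{2/p},\qquad2<p<\infty.
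\end{equation}
For $p=\infty$ no trace is needed, and all multipliers are weak* continuous.

\paragraph{Schur multipliers}
Put $S^p_G=\LL^p(\mathcal B(\LL^2(G)))$. A function $\Phi\in\LL^\infty(G\times G)$ is a Schur multiplier on $S^p_G$ if multiplication of kernels by $\Phi$ is bounded for the norm of $S^p_G$. The unit balls of $\MM^p_G$ and $\MM^{p,\cb}_G$ are weak* closed in $\LL^\infty(G\times G)$. They are stable under $\Phi\mapsto\Phi_r$, where $\Phi_r(s,t)=\Phi(sr,tr)$. The multiplier is Herz--Schur if $\Phi_r=\Phi$ for all $r\in G$. Equivalently, $\Phi(s,t)=\varphi(st^{-1})$ for some $\varphi\in\LL^\infty(G)$, and we then denote the map by $M_\varphi$.

\paragraph{Fourier multipliers}
For $p=\infty$, the symbol $\varphi$ of a Herz--Schur multiplier can be taken continuous, and $M_\varphi(\lambda_g)=\varphi(g)\lambda_g$. Restriction to $\VN(G)$ is an isometry from $\MM^{\infty,\HS}_G$ onto $\MM^{\infty,\cb}(G)$, by \cite{BoF84} and \cite[Theorem 5.3]{Spr04}.

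If $G$ is unimodular, $\VN(G)$ carries the Plancherel trace $\tau$, with $\tau(\lambda(f_1)\lambda(f_2)^*)=\int f_1\bar f_2$. The Fourier multiplier with symbol $\varphi\in\LL^\infty(G)$ on $\LL^p(\VN(G))$ is the map $\lambda(f)\mapsto\lambda(\varphi f)$, also denoted by $M_\varphi$. For both kinds of multipliers, $\norm\varphi_\infty\leq\norm{M_\varphi}$ and
\begin{equation}\label{translation}
M_{\varphi(a^{-1}\cdot\, b^{-1})}(X)=\lambda_aM_\varphi(\lambda_a^*X\lambda_b^*)\lambda_b,\qquad a,b\in G.
\end{equation}

\paragraph{Coefficients of the regular representation}
Define the unitary $W$ on $\LL^2(G\times G)$ by $(W\xi)(s,t)=\xi(s,s^{-1}t)$. For $X\in\mathcal B(\LL^2(G))$ put $\Delta(X)=W(X\ot1)W^*$, so that $\Delta(\lambda_g)=\lambda_g\ot\lambda_g$. For $\zeta\in\LL^2(G)$ let $V_\zeta\xi=\xi\ot\zeta$. A computation of kernels gives
\begin{equation}\label{dilation}
M_u(X)=V_\eta^*\Delta(X)V_\zeta\qquad\text{if }u(g)=\la\lambda_g\zeta,\eta\ra.
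\end{equation}
These functions $u$ form the Fourier algebra $\mathrm A(G)$, which is the predual of $\VN(G)$.

\paragraph{Invariant states}
By definition, $G$ is amenable if $\LL^\infty(G)$ has an $\alpha$-invariant state. By \cite[Proposition 3.2]{CrT17}, $G$ is inner amenable if and only if $\VN(G)$ has one. We will also use Day's convexity argument: if the weak* closure of a convex set of normal states contains an invariant state, then this set contains a net $(\omega_i)$ with $\norm{\omega_i\circ\alpha_g-\omega_i}\to0$ for every $g$.

\subsection{Overview of the method}\label{Sec-overview}

Taking adjoints for the sesquilinear trace duality exchanges $p$ with its conjugate exponent $p^*$. It preserves norms and completely bounded norms, and it conjugates symbols. So a projection for $p$ gives one for $p^*$, and we assume from now on that $2<p\leq\infty$. We treat two settings together.
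\begin{itemize}
\item[(S)] $\mathcal X=\mathcal B(\LL^2(G))$ and $\mathcal N=\LL^\infty(G)$. The map $P$ is a bounded projection from $\MM^p_G$ or $\MM^{p,\cb}_G$ onto its subspace of Herz--Schur multipliers. We write $\norm\varphi_\mm$ for the norm of $M_\varphi$ on $S^p_G$.
\item[(F)] $\mathcal X=\mathcal N=\VN(G)$, with $G$ unimodular if $p<\infty$. The map $P$ is a bounded projection from $\CB(\LL^p(\VN(G)))$, or from $\CB_{\mathrm w^*}(\VN(G))$ if $p=\infty$, onto $\MM^{p,\cb}(G)$. We write $\norm\varphi_\mm=\norm{M_\varphi}_{\cb,p}$.
\end{itemize}
Let $C=\norm P$, and let $\varphi_T\in\LL^\infty(G)$ be the symbol of $P(T)$. In all cases
\begin{equation}\label{symbol}
\norm{\varphi_T}_\infty\leq\norm{\varphi_T}_\mm\leq C\norm T_{\cb,p}.
\end{equation}
Let $A$ be the set of $k\in\mathcal N$ such that $g\mapsto\alpha_g(k)$ is norm continuous. It is an $\alpha$-invariant unital $\mathrm C^*$-subalgebra of $\mathcal N$. For $k\in A$, we denote by $L_k$ and $R_k$ left and right multiplication by $k$ on $\LL^p(\mathcal X)$.

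We will take a multiplier $M_{a,b}$ whose symbol is a narrow bump at $ab$. The number $m_{a,b}(k)$ will be, roughly, the value at $ab$ of the symbol of $P(L_kM_{a,b})$. Step 1 shows that signed sums of such maps along a subpartition are contractive. Step 2 shows that the symbol of a multiplier cannot correlate with random signs on a grid $(s_it_j)$. Together they give \eqref{grid}. For a discrete group the bump is a Dirac mass, and $m_{a,b}$ depends only on $ab$. In general its shape depends on the factorization, which explains the two indices in Theorem \ref{thm-criterion}.

\subsection{Step 1: the test maps}

For a compact neighbourhood $U$ of $e$, let $\zeta_U$ be the indicator function of $U$ normalized in $\LL^2(G)$. Put $u_U(g)=\la\lambda_g\zeta_U,\zeta_U\ra$. This continuous function is symmetric, takes values in $[0,1]$, equals $1$ at $e$ and is supported in $UU^{-1}$. Let $M^U_{a,b}$ be the multiplier with symbol $g\mapsto u_U(a^{-1}gb^{-1})$. By \eqref{dilation},
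\begin{equation}\label{packet}
M^U_{a,b}(X)=V_{\lambda_a\zeta_U}^*\,\Delta(X)\,V_{\lambda_b^*\zeta_U}.
\end{equation}
The maps $L_kM^U_{a,b}$ and $R_kM^U_{a,b}$ belong to the domain of $P$.

\begin{lemma}\label{lem-tests}
\begin{enumerate}
\item For $k\in A$ and $a,b\in G$, we have $\norm{L_{\alpha_{ab}(k)}M^U_{a,b}-R_kM^U_{a,b}}_{\cb,p}\to0$ as $U$ shrinks to $\{e\}$.
\item Let $(k_z)$ be a subpartition in $A$, and let $c$ and the $g_z$ be elements of $G$. If $U$ is small enough, then for all signs $\theta_z=\pm1$,
\[
\Big\Vert\sum_z\theta_zL_{k_z}M^U_{g_z,c}\Big\Vert_{\cb,p}\leq1
\quad\text{and}\quad
\Big\Vert\sum_z\theta_zR_{k_z}M^U_{c,g_z}\Big\Vert_{\cb,p}\leq1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{translation}, the map in question sends $X$ to
\[
\lambda_a\big[\alpha_b(k),M_{u_U}(\lambda_a^*X\lambda_b^*)\big]\lambda_b.
\]
As $\alpha_b(k)\in A$, we may assume that $a=b=e$. Define an operator $\tilde k$ on $\LL^2(G\times G)$ by $(\tilde k\xi)(\cdot,t)=\alpha_t(k)\xi(\cdot,t)$. It commutes with $\Delta(\mathcal X)$. Indeed, in setting (S) the operator $W^*\tilde kW$ is multiplication by $(s,t)\mapsto k(t^{-1})$. In setting (F), $\tilde k$ commutes with each $\lambda_g\ot\lambda_g$ because $\alpha_g\alpha_{g^{-1}t}=\alpha_t$.

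Put $V=V_{\zeta_U}$ and $\epsi_U=\sup_{t\in U}\norm{\alpha_t(k)-k}$. Both $\tilde kV-Vk$ and $kV^*-V^*\tilde k$ have norm at most $\epsi_U$. For $X\in\mathcal X$ we have
\[
[k,M_{u_U}(X)]=(kV^*-V^*\tilde k)\Delta(X)V+V^*\Delta(X)(\tilde kV-Vk).
\]
So the completely bounded norm on $\mathcal X$ is at most $2\epsi_U$, which tends to $0$. If $p<\infty$, the norm on $\LL^2(\mathcal X)$ is at most $2\norm k$, and we conclude with \eqref{interpolation}.

2. By \eqref{packet}, the first map is $X\mapsto Y\Delta(X)V_{\lambda_c^*\zeta_U}$, where
\[
Y=\sum_zk_z^{1/2}\big(\theta_zV^*_{\lambda_{g_z}\zeta_U}\big)\big(k_z^{1/2}\ot1\big).
\]
This is the product of a contractive row, a contractive diagonal matrix and a contractive column. So the map is completely contractive on $\mathcal X$.

Suppose that $p<\infty$. Take $U$ so small that the sets $gUU^{-1}c$ are disjoint as $g$ runs over the distinct values of the $g_z$. For $X\in\LL^2(\mathcal X)$ put $X_g=M^U_{g,c}(X)$. Then $\sum_g\norm{X_g}_2^2\leq\norm X_2^2$, and
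\[
\Big\Vert\sum_z\theta_zk_zX_{g_z}\Big\Vert_2^2\leq\sum_z\big\Vert k_z^{1/2}X_{g_z}\big\Vert_2^2
=\sum_g\Big\la\sum_{z:\,g_z=g}k_zX_g,X_g\Big\ra\leq\norm X_2^2.
\]
Now apply \eqref{interpolation}. The second map is treated in the same way, with left and right exchanged.
\end{proof}

\subsection{Step 2: multipliers and random signs}

The following lemma is a weak form of the standard restriction and transference results \cite{NeR11,CaS15}. The elements $x$ and $y$ in its proof are taken from \cite[Section 4.6]{ArK22}.

\begin{lemma}\label{lem-signs}
There is $p_0\in(2,\infty]$, depending only on $p$, with the following property. If $\psi$ is continuous and $\norm\psi_\mm<\infty$, then for all $s_i,t_j\in G$ and every real $N\times N$ matrix $\theta$,
\[
\Big|\sum_{i,j=1}^N\theta_{ij}\psi(s_it_j)\Big|\leq N\norm\theta_{S^{p_0}}\norm\psi_\mm.
\]
\end{lemma}

\begin{proof}
Take $p_0=\infty$ if $p=\infty$, and otherwise take a rational $p_0\in(2,p]$.

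Consider first setting (S). This also covers (F) for $p=\infty$, where the two norms $\norm\cdot_\mm$ agree. Let $n_s$ be the number of indices with $s_i=s$, and $n'_t$ the number of indices with $t_j^{-1}=t$. For a compact neighbourhood $O$ of $e$, put $e_s=\lambda_s\zeta_O$. If $O$ is small, the finitely many vectors $e_s$ which occur are orthonormal. The rank one operator with kernel
\[
\Big(\sum_s\sqrt{n_s}\,e_s\Big)\ot\Big(\sum_t\sqrt{n'_t}\,e_t\Big)
\]
has norm $N$ in $S^{p^*}_G$. Apply the adjoint $M_{\bar\psi}$ of $M_\psi$, compress to the spans of these vectors, and let $O$ shrink. By continuity of $\psi$, the matrix $[\sqrt{n_sn'_t}\,\psi(st^{-1})]$ has $S^{p^*}$-norm at most $N\norm\psi_\mm$. It has the same nonzero singular values as $[\psi(s_it_j)]$. We conclude by H\"older's inequality and $\norm\theta_{S^p}\leq\norm\theta_{S^{p_0}}$.

Now consider (F) with $p<\infty$. By interpolation with $\LL^2$, we have $\norm{M_\psi}_{\cb,p_0}\leq\norm\psi_\mm$. Write $1/p_0=l/n$ with integers $0<l<n$. Take $f=f_0^**f_0$ with $0\leq f_0\in\Cc(G)$, normalized by $\norm{\lambda(f)}_n=1$. Put
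\[
x=\lambda(f)^l=\lambda(f_1),\qquad y=\lambda(f)^{n-l}=\lambda(f_2).
\]
Then $\norm x_{p_0}=\norm y_{p_0^*}=1$, and $f_1f_2$ is a probability density since $\tau(xy^*)=1$. The matrices $[\theta_{ij}\lambda_{s_i}x\lambda_{t_j}]$ and $[\lambda_{s_i}y\lambda_{t_j}]$ have norms $\norm\theta_{S^{p_0}}$ in $\LL^{p_0}$ and $N$ in $\LL^{p_0^*}$ respectively. Apply $\Id\ot M_\psi$ to the first and pair with the second. This gives
\[
\Big|\sum_{i,j}\theta_{ij}\int_G\psi(s_irt_j)f_1(r)f_2(r)\dd r\Big|\leq N\norm\theta_{S^{p_0}}\norm\psi_\mm.
\]
Finally let the support of $f_0$ shrink to $\{e\}$.
\end{proof}

If the $\theta_{ij}$ are independent uniform signs, then $\norm\theta_{S^2}=N$ and $\E\norm\theta_{S^\infty}^4\leq\E\tr((\theta^*\theta)^2)\leq2N^3$. By H\"older's inequality,
\begin{equation}\label{random}
\E\norm\theta_{S^{p_0}}\leq\beta_NN,\qquad\text{where }\beta_N=(2/N)^{(1-2/p_0)/4}\to0.
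\end{equation}

\subsection{Step 3: the functionals attached to a projection}

For each $U$ choose $0\leq f_U\in\Cc(G)$, supported where $u_U\geq\frac12$, with $\int u_Uf_U=1$. Then $\norm{f_U}_1\leq2$. Fix an ultrafilter on the set of compact neighbourhoods of $e$ along which $U$ shrinks to $\{e\}$. Define
\begin{equation}\label{def-m}
\ell^U_{a,b}(T)=\int_G\varphi_T(arb)f_U(r)\dd r,\qquad m_{a,b}(k)=\lim_U\ell^U_{a,b}\big(L_kM^U_{a,b}\big),\quad k\in A.
\end{equation}
By \eqref{symbol}, we have $|\ell^U_{a,b}(T)|\leq2C\norm T_{\cb,p}$.

\begin{prop}\label{prop-functionals}
The family $(m_{a,b})_{a,b\in G}$ satisfies the hypotheses of Theorem \ref{thm-criterion}.
\end{prop}

\begin{proof}
We have $\norm{m_{a,b}}\leq2C$. Since $P$ fixes $M^U_{a,b}$, we have $\ell^U_{a,b}(M^U_{a,b})=\int u_Uf_U=1$, so $m_{a,b}(1)=1$. The first part of Lemma \ref{lem-tests} gives
\begin{equation}\label{m-prime}
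m'_{a,b}(k)=m_{a,b}(\alpha_{ab}(k))=\lim_U\ell^U_{a,b}\big(R_kM^U_{a,b}\big).
\end{equation}

Fix $c$, $s_i$, $t_j$ and a subpartition $(k_{ij})$. Put $T_{ij}=L_{k_{ij}}M^U_{s_it_j,c}$ and $T_\theta=\sum\theta_{ij}T_{ij}$, with independent uniform signs $\theta_{ij}$. For small $U$, Lemma \ref{lem-tests} gives $\norm{T_\theta}_{\cb,p}\leq1$. The function
\[
\psi_\theta(g)=\ell^U_{g,c}(T_\theta)=\int_G\varphi_{T_\theta}(grc)f_U(r)\dd r
\]
is continuous, being a convolution of a bounded function with a function of $\Cc(G)$. It is an integral of translates of $\varphi_{T_\theta}$, so $\norm{\psi_\theta}_\mm\leq2C$ by \eqref{translation} and \eqref{symbol}. Using the orthogonality of the signs, Lemma \ref{lem-signs} and \eqref{random}, we obtain
\[
\Big|\sum_{i,j}\ell^U_{s_it_j,c}(T_{ij})\Big|=\Big|\E\sum_{i,j}\theta_{ij}\psi_\theta(s_it_j)\Big|\leq2C\beta_NN^2.
\]
The limit in $U$ is the first inequality of \eqref{grid}, with $\gamma_N=2C\beta_N$.

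For the second inequality, take $T_{ij}=R_{k_{ij}}M^U_{c,s_it_j}$ and
\[
\psi_\theta(g)=\ell^U_{c,g}(T_\theta)=\int_G\varphi_{T_\theta}(crg)f_U(r)\dd r.
\]
The same argument applies, and we pass to the limit with \eqref{m-prime}.
\end{proof}

\subsection{Combining Steps 1--3: proofs of Theorems \ref{thm-A} and \ref{thm-B}}

An invariant state $\phi$ on $A$ gives one on $\mathcal N$ by a classical argument. For $f\in\LL^1(G)$ and $x\in\mathcal N$, the weak* integral $\alpha_f(x)=\int f(g)\alpha_g(x)\dd g$ belongs to $A$. The bounded functional $f\mapsto\phi(\alpha_f(x))$ on $\LL^1(G)$ is invariant under left translations. So there is a scalar $\tilde\phi(x)$ with
\begin{equation}\label{extension}
\phi(\alpha_f(x))=\tilde\phi(x)\int_Gf,\qquad f\in\LL^1(G).
\end{equation}
Then $\tilde\phi$ is a state on $\mathcal N$. It is invariant because $\alpha_f\circ\alpha_g=\alpha_{f*\delta_g}$.

\begin{proof}[Proof of Theorem \ref{thm-A}]
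Assume 2 or 3. After the reduction to $p>2$ we are in setting (S). Proposition \ref{prop-functionals} and Theorem \ref{thm-criterion} give an invariant state on $A$, and \eqref{extension} gives one on $\LL^\infty(G)$. So $G$ is amenable.

Conversely, let $\mathrm m$ be a left invariant mean on $G$. For a Schur multiplier $\Phi$, define $Q\Phi\in\LL^\infty(G\times G)$ by $\la Q\Phi,f\ra=\mathrm m(r\mapsto\la\Phi_r,f\ra)$ for $f\in\LL^1(G\times G)$. It lies in the weak* closed convex hull of the $\Phi_r$, so $Q$ is contractive on $\MM^p_G$ and on $\MM^{p,\cb}_G$. Moreover $(Q\Phi)_r=Q\Phi$ for all $r$, and $Q$ fixes the Herz--Schur multipliers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The implication $3\Rightarrow2$ is trivial. Under 2 we are in setting (F) with $p=\infty$. As above we obtain an invariant state on $\VN(G)$, so $G$ is inner amenable.

For $1\Rightarrow3$, we check that the construction of \cite[Section 4]{ArK22} works for any locally compact group. Day's argument gives normal states $\omega_i=\la\,\cdot\,\xi_i,\xi_i\ra$ on $\VN(G)$ with $\norm{\omega_i\circ\alpha_g-\omega_i}\to0$ for every $g$. Write $T\in\CB_{\mathrm w^*}(\VN(G))$ as $V_1^*\rho(\cdot)V_2$, where $\rho$ is a normal representation and $\norm{V_1}\norm{V_2}=\norm T_{\cb}$. If $T$ is completely positive we can take $V_1=V_2$. The function
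\[
\Phi^i(s,t)=\omega_i\big(\lambda_s^*T(\lambda_{st^{-1}})\lambda_t\big)
=\big\la\rho(\lambda_t)^*V_2\lambda_t\xi_i,\ \rho(\lambda_s)^*V_1\lambda_s\xi_i\big\ra
\]
depends linearly on $T$. The second formula shows that it is a Schur multiplier of norm at most $\norm T_{\cb}$, which is completely positive if $T$ is. For each $r\in G$,
\[
\norm{\Phi^i_r-\Phi^i}_\infty\leq\norm T\,\norm{\omega_i\circ\alpha_{r^{-1}}-\omega_i}\to0.
\]
So the weak* limit of $(\Phi^i)$ along a fixed cofinal ultrafilter is a Herz--Schur multiplier, with the same two properties. Let $P(T)$ be its restriction to $\VN(G)$. If $T=M_\varphi$, then $\Phi^i(s,t)=\varphi(st^{-1})$ for every $i$, and hence $P(T)=T$.
\end{proof}

\section{Fourier multipliers on noncommutative $\LL^p$-spaces}\label{Sec-Lp}

In this section $G$ is unimodular and we are in setting (F) with $2<p<\infty$. Theorem \ref{thm-C} follows from Propositions \ref{prop-TIM} and \ref{prop-QSIN}.

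\subsection{Preliminaries}

Let $\mathcal P\subset\mathrm A(G)$ be the set of normal states of $\VN(G)$. It is a convex commutative semigroup under pointwise multiplication. For $v\in\mathcal P$ the map $M_v$ is unital and completely positive. With $v^g(s)=v(g^{-1}sg)$ we have
\begin{equation}\label{covariance}
\alpha_g\circ M_v=M_{v^g}\circ\alpha_g.
\end{equation}
The map $g\mapsto v^g$ is norm continuous into $\mathrm A(G)$, so $M_v(A)\subset A$.

Let $K$ be the set of states $\phi$ of $A$ with $\phi\circ M_v=\phi$ for all $v\in\mathcal P$. These are the topologically invariant means of Renaud \cite{Ren72}, considered on $A$. The set $K$ is convex, weak* compact and, by \eqref{covariance}, invariant under $\alpha$. We also recall that
\begin{equation}\label{Renaud}
\norm{vu_U-u_U}_{\mathrm A(G)}\to0\quad\text{as $U$ shrinks to $\{e\}$},\qquad v\in\mathcal P.
\end{equation}
Indeed, write $v=\la\lambda(\cdot)\eta,\eta\ra$. Then $u_U$ and $vu_U$ are the coefficients of $\lambda\ot1$ at the unit vectors $\zeta_U\ot\eta$ and $W^*(\zeta_U\ot\eta)$. The distance between these vectors is at most $\sup_{s\in U}\norm{\lambda_s\eta-\eta}$.

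\subsection{A state with two invariance properties}

\begin{prop}\label{prop-TIM}
If the projection $P$ exists, then $\VN(G)$ has a state which is invariant under every $\alpha_g$ and every $M_v$ with $v\in\mathcal P$.
\end{prop}

\begin{proof}
\emph{Step 1: the functionals $m_{a,b}$ of \eqref{def-m} are controlled by $K$.}
Let $k\in A$ with $\norm k\leq1$. By \eqref{translation}, $L_kM^U_{a,b}$ has the same completely bounded norm as $L_{k_0}M_{u_U}$, where $k_0=\alpha_a^{-1}(k)$. Put $y=k_0^*k_0$. By the Kadison--Schwarz inequality and the symmetry of $u_U$, every bounded $x\in\LL^2(\VN(G))$ satisfies
\[
\norm{k_0M_{u_U}(x)}_2^2\leq\tau\big(yM_{u_U}(xx^*)\big)=\tau\big(M_{u_U}(y)xx^*\big)\leq\norm{M_{u_U}(y)}\,\norm x_2^2.
\]
So \eqref{interpolation} gives $\norm{L_kM^U_{a,b}}_{\cb,p}\leq\norm{M_{u_U}(y)}^{1/p}$. Choose states $\omega_U$ of $A$ with $\omega_U(M_{u_U}(y))=\norm{M_{u_U}(y)}$. By \eqref{Renaud}, the weak* limit of $\omega_U\circ M_{u_U}$ belongs to $K$. Since $K$ is invariant under $\alpha$, we conclude that
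\begin{equation}\label{abs-cont}
|m_{a,b}(k)|\leq2C\max_{\phi\in K}\phi(k^*k)^{1/p},\qquad\norm k\leq1.
\end{equation}

\emph{Step 2: passing to a corner.}
Let $q\in A^{**}$ be the supremum of the support projections of the elements of $K$. It is fixed by $\alpha$. Given $\delta>0$, choose $\beta>0$ with $2Ct^{1/p}\leq\delta+\beta t$ for all $t\geq0$. By \eqref{abs-cont} and the minimax theorem, there is a single $\phi\in K$ such that
\[
\re m_{a,b}(k)\leq\delta+\beta\phi(k^*k)
\]
for all $k$ in the unit ball of $A$. By Kaplansky's density theorem this extends to the unit ball of $A^{**}$. Taking multiples of $1-q$, we get $|m_{a,b}(1-q)|\leq\delta$. Hence $m_{a,b}(q)=1$.

The inequalities \eqref{grid} extend to subpartitions $(k_z)$ in $A^{**}$. Indeed, by Kaplansky's theorem the column $(k_z^{1/2})$ is a strong limit of contractive columns $(c_z)$ over $A$. Then $(c_z^*c_z)$ is a subpartition in $A$ which converges weak* to $(k_z)$. So Theorem \ref{thm-criterion} applies to $qA^{**}q$, and this algebra has an $\alpha$-invariant state $\psi$.

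\emph{Step 3: an invariant element of $K$.}
Direct $\mathcal P$ by divisibility: $v\preceq v'$ if $v'=v$ or $v'\in v\mathcal P$. Let $\phi\in K$, with cyclic vector $\xi$ in the universal representation of $A$. By the Kadison--Schwarz inequality, $k\xi\mapsto M_v(k)\xi$ extends to a contraction of $\overline{A\xi}$.

Fix $k\in A$. The closure of $\{M_v(k)\xi:v\in\mathcal P\}$ is convex and stable under these contractions. So its element $\xi_0$ of minimal norm is fixed by all of them. If $\norm{M_v(k)\xi-\xi_0}<\epsi$, the same then holds for every $v'\succeq v$. Thus the net $(M_v(k)\xi)_v$ converges.

The range of $q$ is the closed span of the sets $A'\xi$, as $\phi$ runs over $K$. Hence the bounded net $(M_v(k)q)_v$ converges strongly, and we can define a unital positive map
\[
\Lambda\colon A\to qA^{**}q,\qquad\Lambda(k)=\lim_vqM_v(k)q.
\]
For $w\in\mathcal P$, the map $v\mapsto vw$ is increasing and cofinal, so $\Lambda\circ M_w=\Lambda$. The map $v\mapsto v^g$ is an automorphism of the directed set $\mathcal P$, so $\Lambda$ commutes with $\alpha_g$ by \eqref{covariance}. Therefore $\phi=\psi\circ\Lambda$ is an $\alpha$-invariant element of $K$.

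\emph{Step 4: extension to $\VN(G)$.}
Let $\tilde\phi$ be the invariant state given by \eqref{extension}. For a probability density $f$ and $x\in\VN(G)$, formula \eqref{covariance} gives
\[
|\tilde\phi(M_v(x))-\tilde\phi(x)|=\big|\phi\big(\alpha_f(M_v(x))-M_v(\alpha_f(x))\big)\big|\leq\norm x\sup_{g\in\supp f}\norm{v^g-v}_{\mathrm A(G)}.
\]
The right side tends to $0$ as the support of $f$ shrinks to $\{e\}$.
\end{proof}

\subsection{Asymptotically central approximate identities}

Let $D\in\VN(G)$ be positive with $\tau(D)=1$, and let $v\in\mathcal P$. The state $\tau(DM_v(\cdot))$ has the bounded density $D_v=M_{\check v}(D)$, where $\check v(g)=v(g^{-1})$. Write
\[
D^{1/2}=\lambda(\xi),\qquad D_v^{1/2}=\lambda(\xi_v),
\]
with unit vectors $\xi,\xi_v\in\LL^2(G)$. The next lemma shows that $\xi_v$ is concentrated near $e$ if $\xi$ is. It is a version of the monotonicity of the Wigner--Yanase information, and we follow Uhlmann's proof \cite{Uhl77}.

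\begin{lemma}\label{lem-WY}
Let $0\leq\eta\in\Cc(G)$ and $w(g)=\la\lambda_g\eta,\eta\ra$. Then $\int_Gw|\xi|^2\leq\int_Gw|\xi_v|^2$.
\end{lemma}

\begin{proof}
We work on the Hilbert space $S^2_G$, and write $\Psi$ for the Herz--Schur multiplier $M_v$ on this space. By the Kadison--Schwarz inequality,
\[
\tr\big(D\Psi(X)\Psi(X)^*\big)\leq\tr\big(DM_v(XX^*)\big)=\tr(D_vXX^*).
\]
This means that $\Psi^*L_D\Psi\leq L_{D_v}$. In the same way $\Psi^*R_D\Psi\leq R_{D_v}$. With $S=L_{D^{1/2}}R_{D^{1/2}}$ we have
\[
\begin{bmatrix}L_D&S\\S&R_D\end{bmatrix}\geq0,\qquad\text{and hence}\qquad
\begin{bmatrix}L_{D_v}&\Psi^*S\Psi\\\Psi^*S\Psi&R_{D_v}\end{bmatrix}\geq0.
\]
The geometric mean of two positive operators is the largest selfadjoint off-diagonal entry of a positive matrix with this diagonal \cite{PuW75}. So $\Psi^*S\Psi\leq L_{D_v^{1/2}}R_{D_v^{1/2}}$, that is,
\begin{equation}\label{WY}
\big\la\Psi(X)\lambda(\xi),\lambda(\xi)\Psi(X)\big\ra\leq\big\la X\lambda(\xi_v),\lambda(\xi_v)X\big\ra,\qquad X\in S^2_G.
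\end{equation}

View $\eta$ as a multiplication operator. Let $(f_i)$ be probability densities in $\Cc(G)$ whose supports shrink to $\{e\}$. Apply \eqref{WY} to $X=\eta\lambda(f_i)$, for which $\Psi(X)=\eta\lambda(vf_i)$. The operators $\eta\lambda(\xi_v)$ and $\lambda(\xi_v)\eta$ are Hilbert--Schmidt, with kernels $\eta(s)\xi_v(st^{-1})$ and $\xi_v(st^{-1})\eta(t)$. Their inner product is $\int w|\xi_v|^2$.

Since $f_i*\xi_v\to\xi_v$ in $\LL^2(G)$, we have $X\lambda(\xi_v)\to\eta\lambda(\xi_v)$ in $S^2_G$. Since $\lambda(f_i)^*\to1$ strongly, we have $\lambda(\xi_v)X\to\lambda(\xi_v)\eta$ in $S^2_G$. So the right side of \eqref{WY} tends to $\int w|\xi_v|^2$. As $\norm{vf_i-f_i}_1\to0$, the left side tends in the same way to $\int w|\xi|^2$.
\end{proof}

\begin{prop}\label{prop-QSIN}
Suppose that $\VN(G)$ has a state $\phi$ which is invariant under every $\alpha_g$ and every $M_v$ with $v\in\mathcal P$. Then $G$ is QSIN.
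\end{prop}

\begin{proof}
Fix an open neighbourhood $O$ of $e$, a finite set $F\subset G$ and $\epsi>0$. Choose a unit vector $\eta$ as in Lemma \ref{lem-WY} such that $w$ is supported in $O$. Then $0\leq w\leq1$ and $w(e)=1$. Choose a unit vector $\xi=f^**f$, with $f\in\Cc(G)$, whose support is so small that $\int w|\xi|^2\geq1-\epsi$. Put $D=\lambda(\xi)^2$, and let $u\in\mathcal P$ be the state with density $D$.

For $v\in\mathcal P$, the state $uv=v\circ M_u$ has density $D_v$. Normal states are weak* dense in the state space, and $\phi=\phi\circ M_u$. So $\phi$ belongs to the weak* closure of the convex set $u\mathcal P$. By Day's argument there is $v\in\mathcal P$ with $\norm{\alpha_g(D_v)-D_v}_1\leq\epsi^2$ for all $g\in F$. The Powers--St\o rmer inequality gives $\norm{\xi_v(g^{-1}\cdot g)-\xi_v}_2\leq\epsi$. The probability density $f_0=|\xi_v|^2$ therefore satisfies
\[
\norm{f_0(g^{-1}\cdot g)-f_0}_1\leq2\epsi,\qquad g\in F.
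\]
By Lemma \ref{lem-WY} it also satisfies $\int_Of_0\geq\int w|\xi_v|^2\geq1-\epsi$. This proves \eqref{QSIN}.
\end{proof}

\section{Final remarks}\label{Sec-final}

\subsection{Examples}

In the next statement, $\CB(\LL^\infty(\VN(G)))$ stands for $\CB_{\mathrm w^*}(\VN(G))$.

\begin{cor}\label{cor-examples}
Let $1\leq p\leq\infty$.
\begin{enumerate}
\item Let $G$ be a connected unimodular Lie group and let $p\neq2$. Then $\MM^{p,\cb}(G)$ is complemented in $\CB(\LL^p(\VN(G)))$ if and only if $G$ is amenable.
\item Let $G=\mathbb T^2\rtimes\mathrm{SL}_2(\mathbb Z)$. Then $\MM^{p,\cb}(G)$ is complemented in $\CB(\LL^p(\VN(G)))$ if and only if $p\in\{1,2,\infty\}$.
\end{enumerate}
\end{cor}

\begin{proof}
1. Complementation implies inner amenability, by Theorem \ref{thm-B} and duality if $p\in\{1,\infty\}$, and by Theorem \ref{thm-C} otherwise. A connected inner amenable group is amenable \cite[Theorem 1]{LoR87}. Conversely, \cite[Section 4.9]{ArK22} provides bounded projections for every $p$ and every second-countable unimodular finite-dimensional amenable group.

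2. The subgroup $\mathbb T^2$ is compact, open and normal, so $G$ is unimodular and inner amenable. Theorem \ref{thm-B} gives a projection for $p=\infty$, and duality gives one for $p=1$. For $p=2$ the multipliers form the injective von Neumann algebra $\LL^\infty(G)$, which is complemented in $\mathcal B(\LL^2(G))$.

For the other exponents we use Theorem \ref{thm-C} and the known fact that $G$ is not QSIN (see \cite{LoR84}). Indeed, take a net as in \eqref{QSIN} and restrict it to a small neighbourhood of $e$, identified with a disc in $\mathbb R^2$. Push it forward to the projective line. A weak* cluster point would be an $\mathrm{SL}_2(\mathbb Z)$-invariant probability measure on the projective line, and there is none.
\end{proof}

\subsection{What is used about the projection}

The proofs use only the restriction of $P$ to the linear span of the maps $L_kM^U_{a,b}$ and $R_kM^U_{a,b}$, and the fact that $P$ fixes the maps $M^U_{a,b}$. In setting (S) all these maps have continuous symbols. So if $G$ is not amenable, no bounded linear map from the continuous Schur multipliers into the Herz--Schur multipliers can fix $M_u$ for every compactly supported $u\in\mathrm A(G)$.

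\end{document}
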